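\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\lca}{lca}

\title{Implicit representation of $P_7$-free bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $P_7$-free bipartite graphs admit adjacency labels of $O(\log n)$ bits.
This answers a question of Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{AAALZ} and settles the last open case of the Implicit Graph Conjecture for monogenic classes of bipartite graphs.
We also prove that these graphs have bounded sign-rank, linear neighbourhood complexity and, as conjectured in \cite{AAALZ}, bounded symmetric difference.
All four results come from a refinement of the chain decomposition of Lozin and Zamaraev \cite{LZ}.
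\end{abstract}

\section{Introduction}

An {\it adjacency labelling scheme} for a class of graphs assigns a binary word to each vertex of each graph in the class, so that the adjacency of two vertices can be decided from their words alone. The rule used for this decision may depend on the class, but not on the graph. If the words have length $O(\log n)$ on $n$-vertex graphs, the scheme is called an {\it implicit representation}.

Kannan, Naor and Rudich \cite{KNR} gave implicit representations for forests, planar graphs, interval graphs and several other classes. The list was later extended to classes of bounded clique-width \cite{Spinrad} and of bounded twin-width \cite{tww}. A class with an implicit representation contains $2^{O(n\log n)}$ labelled graphs on $n$ vertices, i.e.\ it is {\it at most factorial}. The converse for hereditary classes was raised as a question in \cite{KNR} and stated as a conjecture by Spinrad \cite{Spinrad}.

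\medskip
\noindent
{\bf Implicit Graph Conjecture}. {\it Every hereditary class which is at most factorial admits an implicit representation.}

\medskip
Hatami and Hatami \cite{HH} disproved the conjecture with a class built from random bipartite graphs. It remains to understand for which natural families of classes the statement is true. This question can be restricted to bipartite graphs \cite{HWZ}, where the first family to consider is that of {\it monogenic} classes, i.e.\ those with one forbidden induced bipartite subgraph $H$.

By the results of Allen \cite{Allen} and of Lozin and Zamaraev \cite{LZ}, the class of $H$-free bipartite graphs is at most factorial precisely when $H$ is an induced subgraph of $S_{1,2,3}$, of some $F_{p,q}$, or of the path $P_7$ (see \cite[Theorem~1]{AAALZ}). Here $S_{1,2,3}$ is the subdivided claw with legs of lengths 1, 2 and 3, and $F_{p,q}$ consists of an isolated vertex and two stars sharing a leaf. In the first case the clique-width is bounded, so an implicit representation exists. The second case was solved by Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{AAALZ}. They left the case of $P_7$ open, even for chordal bipartite graphs, and also conjectured that $P_7$-free bipartite graphs have bounded symmetric difference \cite[Conjecture~1]{AAALZ}. The closest positive result we know of is due to Harms, Wild and Zamaraev \cite{HWZ}. It uses the chain decomposition of \cite{LZ} and gives an implicit representation for $P_7$-free bipartite graphs that additionally exclude a fixed chain graph.

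In this paper, we construct an implicit representation for all $P_7$-free bipartite graphs. Hence the Implicit Graph Conjecture holds for every monogenic class of bipartite graphs. The same construction bounds the sign-rank of $P_7$-free bipartite graphs. We also show that their neighbourhood complexity is linear, which proves the conjecture on symmetric difference. The general labelling scheme of \cite{BDSZ} for classes of linear neighbourhood complexity uses $O(\log^2 n)$ bits, and our labels are obtained by a different method.

We start from two ideas of \cite{LZ}: chain decomposition, and marker vertices that record how the pieces are attached to each other. The decomposition tree of \cite{LZ} describes a graph with $O(n\log n)$ bits in total, but one vertex may have a position in a different chain at every level of the tree. We refine the decomposition so that the markers created at {\it different} levels have nested neighbourhoods, up to four symmetries. This lets us merge the chains.

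Section~\ref{sec:prel} fixes the terminology. In Section~\ref{sec:nested} we define nested chain graphs and show that Boolean functions of such graphs have short labels and small sign-rank. In Section~\ref{sec:P7} we express every $P_7$-free bipartite graph in this form. Section~\ref{sec:nc} deals with neighbourhood complexity and symmetric difference.

\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple, and logarithms are binary. A graph is {\it $H$-free} if it has no induced copy of $H$. A bipartite graph $G=(U,W,E)$ always comes with its two {\it parts} $U$ and $W$. A {\it chain} is a family of sets linearly ordered by inclusion, and $G$ is a {\it chain graph} if the neighbourhoods of the vertices of $U$ form a chain. In a rooted tree, $\lca(u,w)$ denotes the lowest common ancestor of $u$ and $w$.

The {\it neighbourhood graph} $G_U$ has vertex set $U$, two vertices being adjacent if they have a common neighbour in $G$. We use two facts proved in \cite[Section~4]{LZ}.

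\begin{lemma}[\cite{LZ}]\label{lem:LZ}
Let $G=(U,W,E)$ be a $P_7$-free bipartite graph with $|U|,|W|\ge2$. Then $G_U$ has no induced $P_4$ or $C_4$. Moreover, some two vertices in the same part of $G$ have no common neighbour, or have no common non-neighbour in the other part.
\end{lemma}

We also use the theorem of Wolk \cite{Wolk} that a connected graph with no induced $P_4$ or $C_4$ has a {\it dominating} vertex, i.e.\ a vertex adjacent to all others.

To treat edges and non-edges in the same way, we replace $G$ by a {\it bipartite tournament} $T$. For $u\in U$ and $w\in W$, it has the arc $u\to w$ if $uw\in E$, and the arc $w\to u$ otherwise. Paths and cycles in $T$ are directed, and $N^+(v)$ is the set of out-neighbours of $v$. We write $A\to B$ if all arcs between $A$ and $B$ are directed from $A$ to $B$.

A vertex $v\notin Z$ is {\it mixed} on a set $Z$ if it has both an in-neighbour and an out-neighbour in $Z$. A set on which no vertex is mixed is a {\it bimodule} \cite{FHMV}. For instance, every strong component is a bimodule. Two vertices of the same part are {\it comparable} if their out-neighbourhoods form a chain. Thus they are incomparable if and only if they lie on a common 4-cycle.

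Suppose that a path avoiding $v$ leads from an out-neighbour of $v$ to an in-neighbour of $v$. Taking the first in-neighbour on the path, we see that $v$ forms a 4-cycle with three consecutive vertices of the path. Consequently, if $T[Z]$ is strongly connected and $|Z|>1$, then
\begin{equation}\label{eq:4cycle}
\text{every vertex in $Z$, or mixed on $Z$, forms a 4-cycle with three other vertices of $Z$.}
\end{equation}

A triple $(x,y,z)$ of distinct vertices of one part is {\it forbidden} if there are four vertices whose out-neighbourhoods meet $\{x,y,z\}$ in
$$\{x\},\qquad \{x,y\},\qquad \{y,z\},\qquad \{z\}.$$
We call these vertices {\it witnesses} and always list them in this order. The family of the four sets is closed under complementation in $\{x,y,z\}$. Therefore $G$ is $P_7$-free if and only if $T$ has no forbidden triple, in which case we call $T$ {\it $P_7$-free}. This property is preserved by two {\it symmetries}: reversing all arcs, and exchanging the names of the parts.

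\section{Nested chain graphs}
\label{sec:nested}

\subsection{Definition}

Consider a rooted tree whose set of leaves is $U\cup W$, and in which every non-root node $Z$ carries two integers $\alpha(Z)$ and $\beta(Z)$. For $u\in U$ and $w\in W$, let $Z_u$ and $Z_w$ be the children of $\lca(u,w)$ on the paths to $u$ and $w$, respectively. Make $u$ and $w$ adjacent if and only if
$$\alpha(Z_u)>\beta(Z_w).$$
We call the result a {\it nested chain graph}. Trees of height one give the ordinary chain graphs.

A graph $G=(U,W,E)$ is a {\it Boolean function} of bipartite graphs $H_1,\ldots,H_k$ with the same parts if the adjacency of $u$ and $w$ in $G$ is a function of the $k$ bits that record their adjacency in $H_1,\ldots,H_k$. When the $H_i$ are nested chain graphs, their trees may be different.

\subsection{Labelling scheme}

The next proof follows the method of Alstrup, Gavoille, Kaplan and Rauhe \cite{AGKR} for lowest common ancestors, which combines heavy paths with the ordered codes of Gilbert and Moore \cite{GM}.

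\begin{lemma}\label{lem:labels}
Nested chain graphs admit an implicit representation.
\end{lemma}
\begin{proof}
We first recall ordered codes. Given a list of items with positive weights of total $S$, cut $[0,1)$ into consecutive intervals with lengths proportional to the weights. The interval of an item of weight $s$ contains a dyadic interval of length at least $s/(4S)$. The binary word describing this dyadic interval is the code of the item, and has at most $\log(S/s)+2$ bits. Distinct items have distinct codes, and their order can be read from the codes.

Take a tree defining an $n$-vertex nested chain graph, and let $|X|$ be the number of leaves in the subtree of $X$. For each internal node, choose a child with the most leaves and call it {\it heavy}. The other children are {\it light}. The edges to heavy children partition the nodes into {\it heavy paths}. We use two kinds of codes.
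\begin{itemize}
\item List the nodes of a heavy path from top to bottom. Give its leaf weight 1, and give any other node the total number of leaves under its light children, omitting nodes of weight zero. Let $\gamma(X)$ be the code of $X$.
\item For a node $X$, take two items $\alpha(Z)$ and $\beta(Z)$, each of weight $|Z|$, for every light child $Z$. Sort the items by value, putting $\alpha$-items before $\beta$-items of the same value. Let $a(Z)$ and $b(Z)$ be the two codes.
\end{itemize}
The label of $v$ gives the part of $v$, followed by one record for each edge $XZ$ with $Z$ light on the path from the root to $v$. The record consists of $\gamma(X)$, $a(Z)$, $b(Z)$ and one bit. This bit tells whether $v$ is adjacent to the vertices of the other part under the heavy child of $X$; by definition, the answer is the same for all of them. The label ends with a record containing only $\gamma(v)$.

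Given $u\in U$ and $w\in W$, find the first position where their records differ in $\gamma$ or in $a$. These two records refer to the same heavy path. If the codes $\gamma$ differ, the earlier one belongs to $\lca(u,w)$, and the other vertex lies under the heavy child of this node. The stored bit then gives the answer. Otherwise $Z_u$ and $Z_w$ are both light, and $u,w$ are adjacent if and only if $a(Z_u)$ comes after $b(Z_w)$.

Let $n=n_0,n_1,\ldots,n_h$ be the values $|X|$ at the tops of the heavy paths met on the way to $v$, and put $n_{h+1}=1$. Then $h\le\log n$, and the $i$-th record, including delimiters, has $O(1+\log(n_{i-1}/n_i))$ bits. The sum is $O(\log n)$.
\end{proof}

\subsection{Sign-rank}

The {\it sign-rank} of $G=(U,W,E)$ is the least rank of a real $U\times W$ matrix which is positive on the edges and negative on the non-edges. To handle Boolean functions, we describe adjacency by a ratio that is either very large or very small. This idea goes back to the rational approximations of Beigel, Reingold and Spielman \cite{BRS}.

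\begin{lemma}\label{lem:ratio}
For every nested chain graph and every $K>1$, there are matrices $F^0,F^1$ of rank at most $5$, with positive entries, such that $F^1(u,w)/F^0(u,w)$ is greater than $K$ on the edges and less than $1/K$ on the non-edges.
\end{lemma}
\begin{proof}
Give the non-root nodes $Z$ distinct integers $i_Z$ and positive numbers $a_Z,b_Z$, the latter to be chosen below. Put
$$x(Z)=a_Z\,(i_Z^2,-2i_Z,1),\qquad y(Z)=b_Z\,(1,i_Z,i_Z^2),$$
so that $\langle x(Z),y(Z')\rangle=a_Zb_{Z'}(i_Z-i_{Z'})^2$. Let $Z_1,Z_2,\ldots$ and $Z'_1,Z'_2,\ldots$ be the non-root nodes on the paths from the root to $u$ and to $w$. For $\varepsilon>0$, define
\begin{align*}
F(u,w)={}&\Big\langle\sum_r\varepsilon^rx(Z_r),\sum_s\varepsilon^sy(Z'_s)\Big\rangle\\
&-\sum_{r>s}\varepsilon^{r+s}\langle x(Z_r),y(Z_s)\rangle
-\sum_{r<s}\varepsilon^{r+s}\langle x(Z'_r),y(Z'_s)\rangle .
\end{align*}
The second term depends only on $u$ and the third only on $w$, so $F$ has rank at most 5. Let $h$ be the first index with $Z_h\ne Z'_h$. The terms with $r=s<h$ are zero, and the other terms with $\min(r,s)<h$ cancel. Hence, as $\varepsilon\to0$,
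$$F(u,w)=\varepsilon^{2h}\big(a_{Z_u}b_{Z_w}(i_{Z_u}-i_{Z_w})^2+O(\varepsilon)\big).$$
Fix $L>K$. Obtain $F^1$ by taking $a_Z=L^{2\alpha(Z)}$ and $b_Z=1$, and obtain $F^0$ by taking $a_Z=1$ and $b_Z=L^{2\beta(Z)+1}$. The ratio tends to $L^{2(\alpha(Z_u)-\beta(Z_w))-1}$, so any sufficiently small $\varepsilon$ works.
\end{proof}

\begin{theorem}\label{thm:nested}
For every fixed $k$, the Boolean functions of $k$ nested chain graphs admit an implicit representation and have sign-rank at most $10^k$.
\end{theorem}
\begin{proof}
For the labels, concatenate the truth table of the function and the $k$ labels from Lemma~\ref{lem:labels}. For the sign-rank, apply Lemma~\ref{lem:ratio} with $K=2^k$ to each graph. For each $\sigma\in\{0,1\}^k$, form the entrywise product of $F_1^{\sigma_1},\ldots,F_k^{\sigma_k}$, which has rank at most $5^k$. Add these products, with sign $+$ if $\sigma$ yields an edge and $-$ otherwise. At any entry, the term of the actual adjacency pattern is more than $2^k$ times larger in absolute value than each other term, so it determines the sign.
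\end{proof}

\section{$P_7$-free bipartite graphs are Boolean functions of nested chain graphs}
\label{sec:P7}

\subsection{Two strands}

Our first lemma is the chain decomposition of \cite{LZ}, expressed as a breadth-first search in the tournament. We include a proof because we need this precise form.

\begin{lemma}\label{lem:strands}
Let $T$ be a strongly connected $P_7$-free bipartite tournament with more than one vertex. Up to the symmetries, $V(T)$ has a partition into non-empty sets $A_1,\ldots,A_\ell,B_1,\ldots,B_t$, with $\ell\ge t\ge2$, which satisfies the following conditions. Here the vertices of $A_i\cup B_i$ are said to have level $i$.
\begin{enumerate}
\item[\rm(L1)] The odd levels form $U$ and the even levels form $W$.
\item[\rm(L2)] Every arc from a lower level to a higher level goes from some $A_i$ to $A_{i+1}$ or from some $B_i$ to $B_{i+1}$.
\item[\rm(L3)] For $i\ge1$, every vertex of $A_{i+1}$ has an in-neighbour in $A_i$, and every vertex of $B_{i+1}$ has an in-neighbour in $B_i$.
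\item[\rm(L4)] Any vertex of $A_1$ and any vertex of $A_3$ have a common out-neighbour.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ has a cycle, each part has at least two vertices. By Lemma~\ref{lem:LZ} and the symmetries, we may assume that $G_U$ is not complete. Let $Q$ be the set of its dominating vertices. Then $G_U-Q$ is disconnected: otherwise, by Wolk's theorem, it has a dominating vertex, which would belong to $Q$. Split $U\setminus Q$ into non-empty sets $A_1$ and $B_1$ with no edges of $G_U$ between them.

Consider the vertices at distance $i$ from $A_1\cup B_1$ in $T$. Let $A_{i+1}$ consist of those with an in-neighbour in $A_i$, and $B_{i+1}$ of those with an in-neighbour in $B_i$. These sets cover $V(T)$, and $A_2,B_2$ are non-empty and disjoint. Suppose that $v\in A_i\cap B_i$, with $i\ge3$ as small as possible. Take paths $a_1\to\cdots\to a_{i-1}\to v$ and $b_1\to\cdots\to b_{i-1}\to v$ with $a_j\in A_j$ and $b_j\in B_j$.

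If $i=3$, then $v\in Q$, so $v$ has a common out-neighbour $a'$ with $a_1$ and a common out-neighbour $b'$ with $b_1$. Then $(a_1,v,b_1)$ is forbidden, with witnesses $b',b_2,a_2,a'$. If $i\ge4$, then $(a_{i-2},v,b_{i-2})$ is forbidden, with witnesses $a_{i-3},b_{i-1},a_{i-1},b_{i-3}$.

Thus the sets are disjoint, which gives (L1)--(L3). Interchange the two sequences if necessary to get $\ell\ge t$. Finally, (L4) holds because level 3 is contained in $Q$.
\end{proof}

We call $A=\bigcup A_i$ and $B=\bigcup B_i$ the {\it strands}, and regard sets with indices out of range as empty. A {\it crossing} of level $i$ is a cycle $x\to p\to y\to q\to x$ within one strand, where $x$ has level $i-1$, $p$ and $q$ have level $i$, and $y$ has level $i+1$. We denote it by $(x,p,y,q)$. A {\it cell} is a strong component with more than one vertex of some $T[A_i\cup A_{i+1}]$ or $T[B_i\cup B_{i+1}]$.

\begin{lemma}\label{lem:cross}
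The partition of Lemma~\ref{lem:strands} has the following properties.
\begin{enumerate}
\item[\rm(a)] For a crossing $(x,p,y,q)$, there is no path $d\to m\to x'$ with $\{p,q\}\to d$, $y\to m\to x$ and $x'\to\{p,q\}$.
\item[\rm(b)] Every crossing lies in $A$ and has level at least $t$.
\item[\rm(c)] Let $(x,p,y,q)$ be a crossing of level $i\ge3$, and let $x'\in A_{i-1}$ satisfy $x'\to\{p,q\}$. Then $x$ and $x'$ have no common in-neighbour in $A_{i-2}$.
\item[\rm(d)] A vertex mixed on a cell with levels $i,i+1$ forms, with three vertices of that cell, a crossing of level $i$ or $i+1$.
\item[\rm(e)] Two distinct cells which are both bimodules are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $(m,q,p)$ is forbidden, with witnesses $d,y,x',x$.

(b) Suppose a crossing has level $i\le t-1$, as any crossing in $B$ does. By (L3), the other strand has a path through levels $i-1,i,i+1$. By (L2), this path contradicts (a).

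(c) Let $m$ be such an in-neighbour. Choose an in-neighbour $d$ of $m$, from $A_{i-3}$ if $i\ge4$ and from $B_2$ if $i=3$. Then $d\to m\to x'$ contradicts (a).

(d) By (L2), the mixed vertex is in the same strand as the cell and has level between $i-1$ and $i+2$. Since the cell is a strong component, this level is $i-1$ or $i+2$. Now apply (\ref{eq:4cycle}).

(e) Suppose the cells $Z,Z'$ share a vertex $p$ of level $i$. We may assume that $Z$ has levels $i-1,i$ and $Z'$ has levels $i,i+1$. By (\ref{eq:4cycle}), there are cycles $p\to x_1\to q\to x_2\to p$ in $Z$ and $p\to y_1\to q'\to y_2\to p$ in $Z'$. The vertices $x_1,x_2$ are not mixed on $\{p,q'\}$, and $y_1,y_2$ are not mixed on $\{p,q\}$. Hence $q\ne q'$, and $(q,p,q')$ is forbidden, with witnesses $x_1,y_2,x_2,y_1$.
\end{proof}

\subsection{Core decomposition}

A vertex $m$ is an {\it out-anchor} of $T$ if there are no two other vertices $y,z$ of its part such that $\{m,y\}$, $\{y,z\}$ and $\{z\}$ all occur as intersections of out-neighbourhoods with $\{m,y,z\}$. An {\it in-anchor} is an out-anchor of the reversed tournament. Both properties pass to subtournaments containing $m$.

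A {\it core decomposition} of $T$ is a partition of $V(T)$ into a possibly empty set $C$, the {\it core}, and non-empty bimodules of $T$ different from $V(T)$, the {\it blocks}, such that
\begin{enumerate}
\item[(D1)] the vertices outside $C$ can be coloured with two colours so that any two of them with the same part and colour, lying in different blocks, are comparable in $T-C$.
\end{enumerate}
If $C\neq\emptyset$, we require in addition that
\begin{enumerate}
\item[(D2)] $C$ meets both parts, and there are non-empty sets $I\subseteq C$ and $M\subseteq V(T)\setminus C$, contained in opposite parts, such that $N^+(v)\cap C=I$ for $v\in M$ and $N^+(v)\cap C=\emptyset$ for $v\notin C\cup M$;
\item[(D3)] some vertex of $M$ has an in-neighbour outside $C$;
\item[(D4)] for every out-anchor $m$ of $T$ in the part containing $M$, the set $N^+(m)\cap C$ contains $I$ or is contained in $I$.
\end{enumerate}
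The vertices of $M$ are the {\it markers}. By (D3), $C\cup M\ne V(T)$. Informally, (D1) says that outside the core we have a bichain graph (see \cite{ABLS}) with bimodules substituted into it. The purpose of (D3) and (D4) is the next lemma, which compares new markers with old ones.

\begin{lemma}\label{lem:anchor}
Let a $P_7$-free bipartite tournament $T$ have a core decomposition with $C\neq\emptyset$. Let $K$ be a set of pairwise comparable out-anchors of $T$ in the part containing $M$. Then $(K\cap C)\cup M$ is a set of pairwise comparable out-anchors of $T[C\cup M]$.
\end{lemma}
\begin{proof}
Every marker has out-neighbourhood $I$ in $T[C\cup M]$, so comparability follows from (D4). Suppose that $m\in M$ fails to be an out-anchor there because of $y,z$. The out-neighbourhoods of $y$ and $z$ differ from that of $m$, so $y,z\in C$. We may therefore replace $m$ by any marker, and by (D3) assume that $m$ has an in-neighbour $d\notin C$. As $d\notin M$, its out-neighbourhood meets $\{m,y,z\}$ in $\{m\}$. Thus $(m,y,z)$ is forbidden in $T$, a contradiction.
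\end{proof}

\begin{theorem}\label{thm:core}
If $T$ is a $P_7$-free bipartite tournament with at least two vertices, then $T$ or its reverse has a core decomposition.
\end{theorem}
\begin{proof}
If $T$ is not strongly connected, take $C=\emptyset$, let the blocks be the strong components, and use one colour. Otherwise, apply Lemma~\ref{lem:strands}.

Suppose first that $t=2$. Take $C=A$, $I=A_1$, $M=B_2$, and the single block $B$. By (L2) and (L3), $B$ is a bimodule and (D1)--(D3) hold. Condition (D4) can fail only for an out-anchor $m\in A_2$ with an out-neighbour $q\in A_3$. Choose $a\in A_1$ with $a\to m$. By (L4), $a$ and $q$ have a common out-neighbour $y$, and $y\in A_2\setminus\{m\}$. Choose also an arc $b\to z$ from $B_1$ to $B_2$. The out-neighbourhoods of $a,q,b$ meet $\{m,y,z\}$ in $\{m,y\},\{y,z\},\{z\}$, a contradiction.

From now on $t\ge3$. It suffices to find a set $C$, either empty or satisfying (D2)--(D4), such that
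\begin{equation}\label{eq:star}
\begin{array}{l}
\text{every crossing has at least two vertices in $C$, and}\\
\text{every cell is contained in $C$ or disjoint from $C$.}
\end{array}
\end{equation}
Indeed, by Lemma~\ref{lem:cross}(d),(e), the cells outside $C$ are then pairwise disjoint bimodules. Take them, and the remaining single vertices outside $C$, as blocks. Use the first colour on $A_i$ for $i\equiv1,2\pmod4$ and on $B_i$ for $i\equiv3,0\pmod4$, and the second colour elsewhere.

To check (D1), consider two vertices outside $C$ with the same part and colour. If their levels differ by at least four, or differ by two and their strands are different, they are comparable by (L2). Otherwise they lie in the same set $A_i$ or $B_i$. By (L2), any 4-cycle through both is then a crossing or lies in a cell. So if they are incomparable in $T-C$, they belong to one block.

If there are no crossings, take $C=\emptyset$. Otherwise, let $s$ be the least level of a crossing. By Lemma~\ref{lem:cross}(b), $s\ge t\ge3$. By Lemma~\ref{lem:cross}(d), every cell in $A_{s-2}\cup A_{s-1}$ is a bimodule.

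\medskip
\noindent
{\bf Claim 1.} {\it There is a cell $Z\subseteq A_{s-1}\cup A_s$ which contains $x,p,q$ for every crossing $(x,p,y,q)$ of level $s$. Moreover, $Z\to(A_{s-1}\cup A_s)\setminus Z$.}

\smallskip
\noindent
{\it Proof.} Fix such a crossing. Suppose $x'\in A_{s-1}$ and $x'\to\{p,q\}$. By (L3) and Lemma~\ref{lem:cross}(c), the in-neighbourhoods of $x$ and $x'$ in $A_{s-2}$ are non-empty and disjoint. Hence $x,x'$ lie in one cell in $A_{s-2}\cup A_{s-1}$. But $q$ is mixed on $\{x,x'\}$, a contradiction. So there is no such $x'$.

In particular, an in-neighbour $x''\in A_{s-1}$ of $q$ satisfies $p\to x''$. The cycle $x\to p\to x''\to q\to x$ lies in a cell $Z$. A vertex of $A_{s-1}\setminus Z$ is not mixed on $Z$ and does not send arcs to both $p$ and $q$, so $Z\to A_{s-1}\setminus Z$. By (L3), every vertex of $T[A_{s-1}\cup A_s]$ is therefore reachable from $Z$ in this subtournament. Only one strong component can have this property, and no arc enters it. The claim follows.

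\medskip
Put $I=Z\cap A_{s-1}$, $J=Z\cap A_s$ and $S_s=A_s\setminus Z$. For $i\ge s$, let $S_{i+1}$ be the set of vertices of $A_{i+1}$ with an in-neighbour in $S_i$.

\medskip
\noindent
{\bf Claim 2.} {\it $J\to S_{s+1}$.}

\smallskip
\noindent
{\it Proof.} Otherwise there is a path $v\to y\to q$ with $v\in S_s$, $y\in S_{s+1}$ and $q\in J$. Let $x\in I$ be an out-neighbour of $q$. Then $x\to v$ by Claim~1. So $(x,v,y,q)$ is a crossing of level $s$ with $v\notin Z$, a contradiction.

\medskip
\noindent
{\bf Claim 3.} {\it There is no crossing $(v,y,z,y')$ with $v\in S_s$. Consequently, $A_{s+1}\setminus S_{s+1}\to S_{s+2}$.}

\smallskip
\noindent
{\it Proof.} In such a crossing $y\in S_{s+1}$. The vertex $y'$ has an in-neighbour $q\in J$, by Claim~2 if $y'\in S_{s+1}$ and by (L3) otherwise. Also $q\to y$ by Claim~2. An in-neighbour of $q$ in $I$ is an in-neighbour of $v$ by Claim~1. This contradicts Lemma~\ref{lem:cross}(c). For the second statement, an arc from $z\in S_{s+2}$ to $y'\in A_{s+1}\setminus S_{s+1}$ would form such a crossing with a path $v\to y\to z$ through $S_s$ and $S_{s+1}$.

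\medskip
\noindent
{\bf Claim 4.} {\it $S_{s+3}=\emptyset$.}

\smallskip
\noindent
{\it Proof.} Otherwise there is a path $d\to m\to x'$ through $S_{s+1},S_{s+2},S_{s+3}$. Let $(x,p,y,q)$ be a crossing of level $s$. By Claim~2, $\{p,q\}\to d$ and $y\notin S_{s+1}$. By Claim~3, $y\to m$. By (L2), $m\to x$ and $x'\to\{p,q\}$. This contradicts Lemma~\ref{lem:cross}(a).

\medskip
We now define
$$C=Z\cup\bigcup_{i>s}(A_i\setminus S_i).$$
The out-neighbours in $C$ of a vertex $v\notin C$ are as follows.
\begin{itemize}
\item If $v\in B$, they form $I$ when $v$ has level $s$, and there are none otherwise, since $t\le s$.
\item If $v\in A_i$ with $i\le s-3$, there are none.
\item If $v\in A_{s-2}$, they lie in $I$. Also $v$ is not mixed on $Z$, since (\ref{eq:4cycle}) would give a crossing of level $s-1$. So they form $I$ or there are none.
\item If $v\in(A_{s-1}\setminus Z)\cup S_s\cup S_{s+1}$, there are none, by Claims~1 and~2 and the definition of the sets $S_i$.
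\item If $v\in S_{s+2}$, they form $I$, by Claims~3 and~4.
\end{itemize}
Let $M$ consist of the vertices for which they form $I$. Every $x\in I$ is the end of a path
\begin{equation}\label{eq:path}
e\to d\to a\to x
\end{equation}
with $a\in A_{s-2}$, where $(e,d)$ is taken from $A_{s-4}\times A_{s-3}$ if $s\ge5$, from $B_2\times A_1$ if $s=4$, and from $B_1\times B_2$ if $s=3$. Here $a\in M$ and $d\notin C$. This proves (D2) and (D3).

For (D4), let $m$ be an out-anchor whose level has the parity of $s$. If $m\notin C$, use (D2). If $m$ has level at least $s+2$, then $m\to I$. If $m\in J$ has no out-neighbour in $A_{s+1}$, then $N^+(m)\cap C\subseteq I$. In the remaining case there is a path $x\to m\to y$ with $x\in I$ and $y\in A_{s+1}$. Take $e,d,a$ from (\ref{eq:path}). By (L2), the out-neighbourhoods of $x,y,d$ meet $\{m,e,a\}$ in $\{m,e\},\{e,a\},\{a\}$, a contradiction.

It remains to verify (\ref{eq:star}). Note that every arc entering $C$ ends in $I$. A crossing of level $s$ has three vertices in $Z$. A crossing of level $s+1$ has a vertex in $J$, by Claim~3. A crossing of higher level has a vertex of level at least $s+3$, which lies in $C$ by Claim~4. In the last two cases, the predecessor of this vertex on the crossing is also in $C$.

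Finally, suppose a cell $Y$ meets both $C$ and its complement. Then it has an arc entering $C$, so it meets $I$. As $Y\ne Z$, we have $Y\subseteq A_{s-2}\cup A_{s-1}$, and hence $Y$ is a bimodule. No vertex of $A_{s-2}$ is mixed on $I$, so all of $I$ lies in $Y$. But the vertices of $J$ are mixed on $I$, a contradiction.
\end{proof}

\subsection{Decomposition scheme}

Let $G$ be a non-empty $P_7$-free bipartite graph with tournament $T$. We build a rooted tree $\mathcal D$. Each node $X$ has a set $V_X\subseteq V(G)$ and a non-empty subset $R_X\subseteq V_X$. The vertices of $V_X\setminus R_X$ are markers kept from earlier steps. At the root, $V_X=R_X=V(G)$.
\begin{enumerate}
\item If $|R_X|=1$, then $X$ is a leaf, and we identify it with the vertex in $R_X$.
\item Otherwise, take a core decomposition of $T[V_X]$ or of its reverse, with core $C_X$ and marker set $M_X$. If $C_X=\emptyset$, put $M_X=\emptyset$.
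\item For each block $Z$ meeting $R_X$, create a {\it block child} $Y$ with $V_Y=Z$ and $R_Y=R_X\cap Z$.
\item If $C_X$ meets $R_X$, create the {\it core child} $Y$ with $V_Y=C_X\cup M_X$ and $R_Y=R_X\cap C_X$.
\end{enumerate}
The sets $V_X$ strictly decrease, so the process ends. The set $R_X$ is the set of leaves in the subtree of $X$.

A node with a non-empty core has one of four {\it types}, according to the part containing $M_X$ and whether the tournament was reversed. Let $u\in U$, $w\in W$ and $X=\lca(u,w)$. We call the pair $u,w$ {\it $\tau$-marked} if $X$ has type $\tau$, one of the two vertices is in $C_X$, and the other is in $M_X$.

\begin{lemma}\label{lem:marked}
For each type $\tau$, there is a nested chain graph with parts $U,W$ that agrees with $G$ on all $\tau$-marked pairs.
\end{lemma}
\begin{proof}
Throughout the proof, marked means $\tau$-marked. Until the last paragraph, we use the symmetries to assume that nodes of type $\tau$ are not reversed and have their markers in $W$.

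For a node $Y$, let $O_Y$ be the union of the sets $M_X\cap R_X$ over all nodes $X$ of type $\tau$ whose core child is $Y$ or an ancestor of $Y$. Thus $O_Y\cap R_Y=\emptyset$. For $x\in U\cap R_Y$ and $m\in W\setminus R_Y$, the pair $x,m$ is marked if and only if $m\in O_Y$.

\medskip
\noindent
{\bf Claim 5.} {\it No vertex outside $V_Y$ is mixed on $R_Y$, and the sets $N^+(m)\cap R_Y$, for $m\in O_Y$, form a chain.}

\smallskip
\noindent
{\it Proof.} A vertex dropped in passing to a child is not mixed on the corresponding block or core. This gives the first statement. Next, by induction from the root, $O_Y\cap V_Y$ consists of pairwise comparable out-anchors of $T[V_Y]$. Indeed, this property passes to subtournaments, and new vertices enter $O_Y$ only at the core child of a node of type $\tau$, where Lemma~\ref{lem:anchor} applies. The vertices of $O_Y\setminus V_Y$ contribute only the sets $\emptyset$ and $U\cap R_Y$. The claim follows.

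\medskip
Call $Y$ {\it closed} if no vertex of $O_Y$ is mixed on $R_Y$. The root and the leaves are closed. Let $\mathcal D'$ be the tree formed by the closed nodes under the ancestor relation of $\mathcal D$. For an internal node $Y$ of $\mathcal D'$, let $D_Y$ be the digraph on $R_Y$ formed by the arcs of $T$ on those marked pairs whose lowest common ancestor in $\mathcal D'$ is $Y$. The notation $\lca$ will continue to refer to $\mathcal D$. Whether a marked pair contributes to $D_Y$ depends only on its $\lca$.

\medskip
\noindent
{\bf Claim 6.} {\it $D_Y$ is acyclic.}

\smallskip
\noindent
{\it Proof.} Suppose not, and take a shortest cycle. Choose consecutive vertices $x\in U$ and $m\in W$ on it with $X=\lca(x,m)$ as deep as possible. Claim~5 and the notions of mixed vertex and bimodule are unaffected by reversing all arcs, and we use no other information about directions. We may therefore assume that the cycle contains
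$$m'\to x\to m\to x'.$$
We show that $m'\to x'$ is an arc of $D_Y$. This shortens the cycle or, if it has length four, gives two opposite arcs. Either outcome is a contradiction.

By the choice of $X$, each of $\lca(x,m')$ and $X'=\lca(m,x')$ is $X$ or an ancestor of $X$. There are two cases.

\smallskip
{\it Case 1: $X'=X$.} Let $X_0$ be the core child of $X$. Then $x,x'\in R_{X_0}$ and $m,m'\in O_{X_0}$. The pair $x',m'$ is marked and has the same $\lca$ as $x,m'$. Since $x\in N^+(m')\setminus N^+(m)$, Claim~5 gives $N^+(m)\cap R_{X_0}\subseteq N^+(m')$. Hence $m'\to x'$.

\smallskip
{\it Case 2: $X'$ is a proper ancestor of $X$.} Here $x'\in C_{X'}$ and $m\in M_{X'}$. So there is a block child $Z$ of $X'$ with $x,m\in R_Z$. Since $V_Z$ is a bimodule of $T[V_{X'}]$,
\begin{equation}\label{eq:block}
W\cap V_Z\subseteq M_{X'}\qquad\text{and}\qquad W\cap V_Z\to x'.
\end{equation}
If $m'\in R_Z$, then $m',x'$ is a marked pair with $\lca(m',x')=X'$, and we are done by (\ref{eq:block}).

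Otherwise $m'\in O_Z=O_{X'}$. Then $x',m'$ is marked and has the same $\lca$ as $x,m'$, so only the direction of the arc is in question. If $m'\in V_Z$, use (\ref{eq:block}) again. If $m'\notin V_Z$, then $m'\to R_Z$ by Claim~5, because $m'\to x$. The node $Z$ is a proper descendant of $Y$ with $x,m\in R_Z$, so it is not closed. Let $o\in O_Z$ be mixed on $R_Z$. By Claim~5, $o\in V_Z$, and so $o\to x'$ by (\ref{eq:block}). Some vertex of $R_Z$ belongs to $N^+(m')\setminus N^+(o)$. Applying Claim~5 at $X'$, we get $N^+(o)\cap R_{X'}\subseteq N^+(m')$. Hence $m'\to x'$, as required.

\medskip
\noindent
{\bf Claim 7.} {\it Let $Z$ be a child of $Y$ in $\mathcal D'$. Any two vertices of $R_Z$ in the same part have the same in-neighbours and the same out-neighbours in $D_Y$.}

\smallskip
\noindent
{\it Proof.} No arc of $D_Y$ lies inside $R_Z$. Each vertex of $U\cap R_Z$ is joined in $D_Y$ exactly to the vertices of $O_Z\cap R_Y$, and none of these is mixed on $R_Z$, as $Z$ is closed. Now suppose $m\in W\cap R_Z$ is joined to $x$ in $D_Y$. Then $R_Z$ lies in one block of the decomposition at $\lca(x,m)$. As in (\ref{eq:block}), all vertices of $W\cap R_Z$ are markers there, and their arcs with $x$ have the same direction.

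\medskip
Claims~6 and~7 are invariant under the symmetries, so we return to the original orientation and names of the parts. For $v\in R_Y$, let $h_Y(v)$ be the length of a longest path of $D_Y$ starting at $v$. For a child $Z$ of $Y$ in $\mathcal D'$, let $\alpha(Z)$ and $\beta(Z)$ be the common values of $h_Y$ on $U\cap R_Z$ and on $W\cap R_Z$, taking 0 for an empty set. The function $h_Y$ strictly decreases along the arcs of $D_Y$. Therefore a marked pair satisfies $u\to w$ if and only if $\alpha(Z_u)>\beta(Z_w)$. The tree $\mathcal D'$ with these numbers defines the required graph.
\end{proof}

\begin{theorem}\label{thm:13}
Every $P_7$-free bipartite graph is a Boolean function of $13$ nested chain graphs.
\end{theorem}
\begin{proof}
Four graphs come from Lemma~\ref{lem:marked}. The other nine are defined on the tree $\mathcal D$. We identify a block child with its block, and any number or bit left unspecified is 0.

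At an internal node $X$, choose $u_Z\in Z\cap U$ and $w_Z\in Z\cap W$ in each block $Z$, whenever they exist. Give $Z$ the colour that $u_Z$ has in (D1). For each colour $j$, the neighbourhoods in $V_X\setminus C_X$ of the vertices $u_Z$ of colour $j$ form a chain. Let $\alpha_j(Z)$ be the size of this neighbourhood. Let $\beta_j(Z')$ be the largest $\alpha_j(Z)$ over blocks $Z$ of colour $j$ with $u_Zw_{Z'}\notin E$, or $-1$ if there is none. Blocks are bimodules of $T[V_X]$. So if $Z$ has colour $j$ and $Z'\ne Z$, then $u\in Z\cap U$ and $w\in Z'\cap W$ are adjacent exactly when $\alpha_j(Z)>\beta_j(Z')$. This defines two nested chain graphs.

Next, record five bits at each child $Z$ of $X$: two for the type of $X$, one for the colour of $Z$, one telling whether $Z$ is the core child, and one telling whether $Z$ is a block meeting $M_X$. A bit of $Z_u$ can be read from a nested chain graph by setting $\alpha$ equal to the bit and $\beta=0$. A bit of $Z_w$ can be read by setting $\alpha=1$ and $\beta$ equal to one minus the bit. We use seven graphs to read all five bits of $Z_u$ and the last two bits of $Z_w$.

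These data determine adjacency. If $Z_u$ and $Z_w$ are both blocks, use the graph for the colour of $Z_u$. Otherwise, one vertex is in the core and the other, say $v$, is in a block. Then $v$ is a marker if and only if its block meets $M_X$ and its part contains $M_X$, which the bits tell us. If $v$ is a marker, use the graph of Lemma~\ref{lem:marked} for the type of $X=\lca(u,w)$. If not, then by (D2) the arc is directed away from the core, or towards it if $X$ is reversed.
\end{proof}

Combining Theorems~\ref{thm:nested} and~\ref{thm:13}, we obtain our main result.

\begin{theorem}\label{thm:main}
The class of $P_7$-free bipartite graphs admits an implicit representation and has bounded sign-rank.
\end{theorem}

\begin{corollary}
A monogenic class of bipartite graphs admits an implicit representation if and only if it is at most factorial.
\end{corollary}
\begin{proof}
Necessity follows by counting labels. Conversely, by \cite[Theorem~1]{AAALZ}, an at most factorial monogenic class is contained in the class of $S_{1,2,3}$-free, $F_{p,q}$-free or $P_7$-free bipartite graphs. The first two classes admit implicit representations (see \cite{AAALZ}), and the third does by Theorem~\ref{thm:main}.
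\end{proof}

\section{The number of neighbourhoods}
\label{sec:nc}

A class has {\it linear neighbourhood complexity} if, in each of its graphs, the neighbourhoods of the vertices have $O(|S|)$ distinct intersections with any non-empty vertex set $S$. Our class is hereditary and we may treat the two parts separately, so it is enough to prove the following.

\begin{theorem}\label{thm:nc}
In a $P_7$-free bipartite graph $(U,W,E)$ with $W\neq\emptyset$, the vertices of $U$ have at most $44|W|$ distinct neighbourhoods.
\end{theorem}
\begin{proof}
Let $k=|W|$, and call the distinct sets $N^+(u)$, $u\in U$, the {\it rows} of $T$. Let $K^+\subseteq W$ be any set of pairwise comparable out-anchors, and $K^-\subseteq W$ any set of pairwise comparable in-anchors. Let $\rho$ be the number of rows other than
$$\emptyset,\qquad W,\qquad \{m\}\ \ (m\in K^+),\qquad W\setminus\{m\}\ \ (m\in K^-).$$
By comparability, at most one row of each of the last two forms occurs. So there are at most $\rho+4$ rows. Put $f(1)=0$ and $f(k)=42(k-3/2)$ for $k\ge2$. The theorem follows from the inequality
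\begin{equation}\label{eq:rho}
\rho\le f(k)+|W\setminus K^+|+|W\setminus K^-|,
\end{equation}
which we prove by induction on $|V(T)|$. If $k=1$, then $\rho=0$, so let $k\ge2$. Reversing $T$ and exchanging $K^+$ and $K^-$ does not change (\ref{eq:rho}). We may thus assume that $T$ has a core decomposition. Let $g$ be the number of sets among the core and the blocks that meet $W$.

We first deal with two special cases. If $g=1$, then $C=\emptyset$ by (D2) and (D3), and one block contains $W$. The vertices outside this block give only the rows $\emptyset$ and $W$, so we apply induction to the block.

Suppose next that $C\ne\emptyset$ and $M=W\setminus C=\{m\}$. The vertices of $U\setminus C$ give only the rows $\emptyset$ and $\{m\}$. By Lemma~\ref{lem:anchor}, we can apply induction to $T[C\cup\{m\}]$ with $K^+\cup\{m\}$ and $K^-$. If $m\in K^+$, neither side of (\ref{eq:rho}) changes in passing to this subtournament. Otherwise the left side drops by at most one and the right side drops by one. In both cases (\ref{eq:rho}) follows.

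In all other cases we form $g\ge2$ smaller tournaments, called {\it pieces}. They are induced by the blocks meeting $W$ and by the core, if it is non-empty, and they inherit $K^+$ and $K^-$ by restriction. If $C\ne\emptyset$ and $M\subseteq W$, we add one marker to the core piece and to its set $K^+$, as Lemma~\ref{lem:anchor} allows.

For a vertex of $U$ in a piece, its row in that piece determines its row in $T$. The remaining vertices of $U$ lie in blocks disjoint from $W$, and those in one block have equal rows. By (D1), the intersections of their rows with $W\setminus C$ form two chains. Each intersection is a union of sets $Z\cap W$ with $Z$ a block, so each chain has at most $g+1$ members. There are at most two possible intersections with $C$. These vertices therefore give at most $4(g+1)$ rows.

Let $k_1,\ldots,k_g$ be the numbers of vertices of $W$ in the pieces. By induction, and allowing one for the added marker,
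$$\rho\le\sum_i f(k_i)+|W\setminus K^+|+|W\setminus K^-|+1+4g+4(g+1).$$
Using $f(j)\le42(j-1)$ for all $j\ge 1$, we find that $f(k)-\sum_i f(k_i)$ is at least
\begin{itemize}
\item $42(g-3/2)$, if no marker was added;
\item $42(g-2)$, if a marker was added and $g\ge3$, because then $\sum_i k_i=k+1$ and the core piece has $k_i\ge2$;
\item $21$, if a marker was added and $g=2$, because then $k_1+k_2=k+1$ and, outside the second special case, $k_1,k_2\ge2$.
\end{itemize}
Each of these is at least $21g/2\ge8g+5$, which proves (\ref{eq:rho}).
\end{proof}

The {\it symmetric difference} of a graph is the least $d$ such that every induced subgraph with at least two vertices contains two vertices $x,y$ for which at most $d$ of its other vertices are adjacent to exactly one of $x,y$. It is known that linear neighbourhood complexity bounds this parameter (see e.g.\ \cite[Appendix~A]{BDPST}). We repeat the short deduction, which confirms \cite[Conjecture~1]{AAALZ}.

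\begin{corollary}
The class of $P_7$-free bipartite graphs has bounded symmetric difference.
\end{corollary}
\begin{proof}
We use the following form of Haussler's packing lemma \cite{Haussler}. For every $c$ there is $c'$ with this property: if a family of subsets of a $k$-element set has at most $c|S|$ distinct intersections with each non-empty set $S$, and its members pairwise differ in at least $\delta$ elements, where $1\le\delta\le k$, then it has at most $c'k/\delta$ members.

Consider a $P_7$-free bipartite graph with at least three vertices and $|U|\ge|W|$. Let $\delta$ be the least number of vertices in which the neighbourhoods of two vertices of $U$ differ. If $\delta\ge1$, then Theorem~\ref{thm:nc} and the packing lemma with $c=44$ give $|W|\le|U|\le c'|W|/\delta$. Hence $\delta\le c'$. The same bound applies to all induced subgraphs, the case of two vertices being trivial.
\end{proof}

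\section{Concluding remarks and open problems}

We have shown that, for monogenic classes of bipartite graphs, the number of graphs is the only obstacle to an implicit representation. The covering argument that Lozin and Zamaraev \cite{LZ} used for counting extends our labels beyond bipartite graphs.

\begin{theorem}
For every fixed $t$, the class of $(K_t,P_7)$-free graphs admits an implicit representation.
\end{theorem}
\begin{proof}
By a theorem of Gy\'arf\'as \cite{Gyarfas}, these graphs have chromatic number bounded in terms of $t$. Fix an optimal colouring. Any two colour classes induce a $P_7$-free bipartite graph. Label each vertex with its colour and with its labels, given by Theorem~\ref{thm:main}, in the boundedly many such graphs that contain it.
\end{proof}

We have not tried to optimise the constants. It would be interesting to find the optimal coefficient of $\log n$ in the label length, and the maximum symmetric difference of a $P_7$-free bipartite graph. We also do not know whether nesting is necessary in Theorem~\ref{thm:13}: is every $P_7$-free bipartite graph a Boolean function of a bounded number of ordinary chain graphs?

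Finally, one can ask how far the dichotomy extends. Does the Implicit Graph Conjecture hold for classes of bipartite graphs defined by two forbidden induced subgraphs?

\end{document}
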